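# Nonlinear stability for the Parker problem in a horizontal layer with no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Jiang proved that a stratified magnetostatic equilibrium of the compressible, viscous, non-resistive MHD equations is stable when their discriminant $\Xi$ is negative. Their theorem needs compactly supported gravity and field lines tied to vertical walls, and they asked whether stability also holds in a horizontally periodic layer. We prove that it does, in three dimensions, with constant gravity, no-slip walls parallel to the field, and no symmetry assumption. The result covers the whole range $\Xi<0$, which we describe by two pointwise inequalities. The conclusion fails when $\Xi>0$.

## 1. Introduction

Let $\mathcal T=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)$ and $\Omega=\mathcal T\times(-l,l)$. We study

$$
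\begin{aligned}
&\rho_t+\operatorname{div}(\rho v)=0,\\
&\rho(v_t+v\cdot\nabla v)+\mathcal Lv+\nabla\big(P(\rho)+\tfrac\lambda2|M|^2\big)=\lambda M\cdot\nabla M-g\rho e_3,\\
&M_t+v\cdot\nabla M=M\cdot\nabla v-M\operatorname{div}v,\qquad \operatorname{div}M=0,\qquad v|_{\partial\Omega}=0.
\end{aligned}\tag{1.1}
$$

Here $\mathcal L=-\mu_1\Delta-\mu_2\nabla\operatorname{div}$, the constants satisfy $g,\lambda,\mu_1>0$ and $\mu_2\ge0$, and $P$ is smooth with $P'>0$.

Fix an equilibrium $(\bar\rho,0,\bar M)$ with $\bar M=me_1$. Thus $\bar\rho>0$ and $m\neq0$ are smooth functions of $x_3\in[-l,l]$, and $\bar q=P(\bar\rho)+\lambda m^2/2$ satisfies $\bar q'=-g\bar\rho$. Put

$$
p=\bar\rho P'(\bar\rho),\quad c=p+\lambda m^2,\quad S_0=g\bar\rho'+\frac{g^2\bar\rho^2}{c},\quad S_1=g\bar\rho'+\frac{g^2\bar\rho^2}{p}.
$$

Tserkovnikov's instability condition is $\max S_0>0$, and Schwarzschild's is $\max S_1>0$.

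Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. For a vector field $\phi$ set

$$
\theta(\phi)=\partial_2\phi_2+\partial_3\phi_3,\qquad G\phi=(\partial_1\phi,\theta(\phi),\phi_3).
$$

Let $\kappa$ be the symmetric bilinear form with

$$
\kappa(\phi,\phi)=\int_\Omega p\Big(\operatorname{div}\phi-\frac{g\bar\rho}{p}\phi_3\Big)^2+\lambda m^2\big(|\partial_1\phi_2|^2+|\partial_1\phi_3|^2+\theta(\phi)^2\big)-S_1\phi_3^2. \tag{1.2}
$$

The discriminant of [1] is

$$
\Xi=\sup\frac{-\kappa(\phi,\phi)}{\lambda\|(\partial_1\phi_2,\partial_1\phi_3,\theta(\phi))\|^2},
$$

where the supremum is over $\phi\in H^1_0$ with nonzero denominator.

### Previous results

The main theorem of Jiang and Jiang [1, Theorems 2.1–2.2] gives asymptotic stability when $\Xi<0$. It is set in the vertical strip $0<x_1<l$, with $g$ replaced by a compactly supported function. Its proof depends on the field being transversal to the walls. Transversality gives $\|\phi\|\lesssim\|\partial_1\phi\|$ and lets the magnetic tension damp normal derivatives. The results of Tan–Wang [2] and Wang [3] also use transversality.

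In the horizontal layer, the nonlinear theorems of [1] concern only instability. Remark 2.3 of [1] asks whether stability holds there when Schwarzschild's condition fails.

For a field parallel to the walls, the stability results I know are two-dimensional and incompressible: Ren–Xiang–Zhang [4] and, with gravity and slip walls, Jiang–Jiang–Zhao [5]. On $\mathbb T^3$ without gravity, stability for the compressible system is known for Diophantine fields [6], and for a rational field under a symmetry assumption [7]. I know of no previous nonlinear stability theorem for (1.1) in $\Omega$.

### New results

As in [1], the initial density and field are obtained by displacing the equilibrium. Call smooth data *admissible* if both of the following hold.

* There is a smooth diffeomorphism $\zeta_0$ of $\bar\Omega$, equal to the identity on $\partial\Omega$, such that
$$
\rho_0\circ\zeta_0=\frac{\bar\rho}{\det\nabla\zeta_0},\qquad M_0\circ\zeta_0=\frac{m\,\partial_1\zeta_0}{\det\nabla\zeta_0}. \tag{1.3}
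$$
* The compatibility conditions $\partial_t^jv|_{t=0}=0$ on $\partial\Omega$ hold for all $j\ge0$.

For example, $\zeta_0-\mathrm{id}$ and $v_0$ may be arbitrary small fields in $C_c^\infty(\Omega)$. We measure the data by

$$
\delta=\|(\zeta_0-\mathrm{id},v_0)\|_{C^{k_0}(\bar\Omega)},
$$

where $k_0$ is an absolute constant. Define

$$
\mathfrak X=\max_{[-l,l]}\ \max\big\{S_0,\ S_1-\lambda m^2/L_1^2\big\},\qquad \tau=1+t.
$$

**Theorem 1 (stability).** Suppose $\mathfrak X<0$. There are $\delta_0,C>0$ such that, for all admissible data with $\delta\le\delta_0$, problem (1.1) has a unique global smooth solution. It satisfies

$$
\tau\|(\rho-\bar\rho,M-\bar M)\|+\tau^{3/4}\|(\rho-\bar\rho,M-\bar M)\|_{L^\infty}+\tau^{1/2}\|(\rho-\bar\rho,M-\bar M)\|_{H^1}\le C\delta,
$$

$$
\tau^{3/2}\|v\|_{H^1}+\tau^{5/4}\|\nabla v\|_{L^\infty}+\tau\|v\|_{H^2}\le C\delta .
$$

**Theorem 2 (sharpness).** The numbers $\Xi$ and $\mathfrak X$ have the same sign. If $\mathfrak X>0$, there are admissible perturbations, arbitrarily small in every $C^k$, whose solutions are either not global or do not converge uniformly to the equilibrium.

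**Theorem 3 (two-dimensional perturbations).** Suppose $\zeta_0-\mathrm{id}$ and $v_0$ do not depend on $x_2$. Then Theorem 1 holds with $\mathfrak X<0$ replaced by the weaker condition

$$
\int_{-l}^l\lambda m^2\big(\psi'^2+L_1^{-2}\psi^2\big)>\int_{-l}^lS_1\psi^2\qquad\text{for all }0\ne\psi\in H^1_0(-l,l). \tag{1.4}
$$

If Schwarzschild's condition fails, then $S_0<S_1\le0$ and so $\mathfrak X<0$. Theorem 1 therefore answers the question of [1]. It also covers all Schwarzschild-unstable profiles for which $\Xi<0$.

Theorem 3 is the stability counterpart of [1, Theorem 2.5]. Condition (1.4) holds for any density profile once $\min|m|$ is large. So in two dimensions a strong horizontal field inhibits even the Rayleigh–Taylor instability between no-slip walls.

Condition (1.3) is necessary for the conclusion. If the estimates of Theorem 1 hold, the flow of $v$ converges in $C^1$, and the inverse of its limit satisfies (1.3).

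The proof needs far more derivatives than the strip theorem of [1]: $k_0=6020$ works, and I have not optimized it. The marginal case $\mathfrak X=0$ is not treated.

### Method

In the layer, $\kappa$ controls only $G\phi$ and has an infinite-dimensional kernel. We do not try to bound high normal derivatives uniformly in time. The proof has three ingredients.

1. We use the label of the magnetic surfaces as vertical coordinate, as with isopycnal coordinates in oceanography. The undamped vertical shear of the displacement then disappears from the coefficients.
2. A good unknown in the spirit of Alinhac [10] and a null form give a uniform bound on high tangential derivatives.
3. A resolvent estimate gives decay, after a quadratic change of unknown removes the interaction with the kernel.

Pairing bounded high norms with decaying low norms follows Guo–Tice [9]. The normal estimate adapts Matsumura–Nishida [11] to the total pressure, whose damping is also used in [7]. The linear computation behind $\mathfrak X$ goes back to Newcomb [12]. Related slow relaxation between no-slip walls was studied for the Stokes-transport system in [8].

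## 2. The quadratic form

Let $\langle f\rangle$ be the average of $f$ in the first variable, and let $f^\sharp=f-\langle f\rangle$.

**Lemma 4.** If $\mathfrak X<0$, then

$$
\kappa(\phi,\phi)\gtrsim\|G\phi\|^2\qquad(\phi\in H_0^1). \tag{2.1}
$$

If $\mathfrak X=0$, then $\kappa\ge0$. Under (1.4), inequality (2.1) holds for $\phi$ independent of $x_2$.

*Proof.* Both sides split into the contributions of $\langle\phi\rangle$ and $\phi^\sharp$. For $\phi=\phi^\sharp$, use (1.2) and $\int|\partial_1\phi_3|^2dx_1\ge L_1^{-2}\int\phi_3^2\,dx_1$. For $\phi=\langle\phi\rangle$, completing the square gives

$$
\kappa(\phi,\phi)=\int c\big(\theta(\phi)-g\bar\rho\phi_3/c\big)^2-S_0\phi_3^2 .
$$

This proves the first two claims.

If $\partial_2\phi=0$, then $\theta(\phi)=\partial_3\phi_3$. By compactness, (1.4) remains true when its left side is multiplied by some constant less than $1$. Together with (1.2), this handles $\phi^\sharp$. For $\phi=\phi(x_3)$, integration by parts gives $\kappa(\phi,\phi)=\int c\,\phi_3'^2$. ∎

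*Proof of Theorem 2.* Let $\psi\in C_c^\infty(-l,l)$ and $k\in L_2^{-1}\mathbb N$. The field

$$
\phi=\big(0,\ k^{-1}(g\bar\rho\psi/c-\psi')\sin kx_2,\ \psi\cos kx_2\big)
$$

has $\theta(\phi)=g\bar\rho\phi_3/c$ and $-\kappa(\phi,\phi)=\int S_0\phi_3^2$. The field

$$
\phi=\Big(\frac{L_1g\bar\rho}{p}\psi\sin\frac{x_1}{L_1}\cos kx_2,\ -\frac{\psi'}k\cos\frac{x_1}{L_1}\sin kx_2,\ \psi\cos\frac{x_1}{L_1}\cos kx_2\Big)
$$

has $-\kappa(\phi,\phi)=\int(S_1-\lambda m^2/L_1^2)\phi_3^2+O_\psi(k^{-2})$.

In both cases the denominator of $\Xi$ is $\gtrsim\|\phi_3\|^2$, uniformly in $\psi$ and $k$. By concentrating $\psi$ and then taking $k$ large, we make $-\kappa(\phi,\phi)/\|\phi_3\|^2$ arbitrarily close to $\mathfrak X$. With Lemma 4, this shows that the signs agree.

If $\mathfrak X>0$, we have found $\phi\in C_c^\infty(\Omega)$ with $\kappa(\phi,\phi)<0$. Take $\zeta_0=\mathrm{id}+\varepsilon\phi$ and $v_0=0$. Choose $e(\rho)$ with $\rho e'-e=P$. The energy

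$$
\mathcal H=\int\tfrac12\rho|v|^2+e(\rho)+\tfrac\lambda2|M|^2+g\rho x_3
$$

is nonincreasing. With $J_0=\det\nabla\zeta_0$, its initial value is

$$
\int J_0\,e(\bar\rho/J_0)+\frac{\lambda m^2|\partial_1\zeta_0|^2}{2J_0}+g\bar\rho\,(x_3+\varepsilon\phi_3).
$$

Insert $J_0=1+\varepsilon\operatorname{div}\phi+\frac{\varepsilon^2}2\operatorname{div}(\phi\operatorname{div}\phi-\phi\cdot\nabla\phi)+O(\varepsilon^3)$ and integrate by parts using $\bar q'=-g\bar\rho$. This gives

$$
\mathcal H(0)=\bar{\mathcal H}+\tfrac{\varepsilon^2}2\kappa(\phi,\phi)+O(\varepsilon^3),
$$

where $\bar{\mathcal H}$ is the equilibrium energy. For small $\varepsilon$ we have $\mathcal H(0)<\bar{\mathcal H}$, which excludes convergence. ∎

**Neutral modes.** Define orthogonal projections

$$
\Pi_0\phi=\Big(\langle\phi_1\rangle,\ \frac1{|\mathcal T|}\int_{\mathcal T}\phi_2,\ 0\Big),\qquad \Pi=I-\Pi_0,
$$

and put $\mathbb V=\Pi H_0^1$. The projections commute with $\mathcal L$ and with multiplication by $\bar\rho$. Moreover $G\Pi_0=0$ and $\Pi_0\nabla=0$.

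Let $|F|_{-1}$ and $|F|_*$ be the norms of the functional $\phi\mapsto\int F\cdot\phi$ on $\mathbb V$ with respect to $\|\phi\|_{H^1}$ and $\|G\phi\|$, respectively.

**Lemma 5.** We have

$$
|F|_{-1}\lesssim|F|_*\lesssim\|F\|+\|\partial_3F_2\|,\qquad|\nabla r|_*\lesssim\|r\|,\qquad\|\phi\|^2\lesssim\|\phi\|_{H^1}\|G\phi\|\quad(\phi\in\mathbb V).
$$

*Proof.* For $\phi\in\mathbb V$, the $L^2$ norms of $\phi_1$, $\phi_2^\sharp$, $\phi_3$ and $\operatorname{div}\phi$ are $\lesssim\|G\phi\|$. Also

$$
\langle\phi_2\rangle=\partial_2^{-1}\langle\theta(\phi)\rangle-\partial_3\partial_2^{-1}\langle\phi_3\rangle,
$$

where $\partial_2^{-1}$ is zero on the zero Fourier mode. Pair this with $F_2$ and integrate by parts in the last term. This bounds $|F|_*$, and $F=\phi$ gives the last inequality. The other two inequalities are immediate. ∎

## 3. Linear decay

From now on we assume only (2.1). The operator associated with $\kappa$ is

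$$
\begin{aligned}
\mathcal K\phi&=\nabla q_0(\phi)-\lambda m^2\partial_1(\partial_1\phi-e_1\operatorname{div}\phi)-g\operatorname{div}(\bar\rho\phi)e_3,\\
q_0(\phi)&=-p\operatorname{div}\phi-\lambda m^2\theta(\phi)+g\bar\rho\phi_3 .
\end{aligned}
$$

Let $\ell(\phi,\psi)=\int\mu_1\nabla\phi:\nabla\psi+\mu_2\operatorname{div}\phi\operatorname{div}\psi$.

**Lemma 6.** Let $w:[0,T]\to\mathbb V$ be smooth and vanish near $t=0$. Suppose $\bar\rho w_{tt}+\mathcal Lw_t+\mathcal Kw=F$ in $\mathbb V^*$, with

$$
|F|_*\le\tau^{-1.03},\qquad|F|_{-1}+|F_t|_{-1}\le\tau^{-1.605}.
$$

Then, uniformly in $T$,

$$
\tau\|Gw\|+\tau^{3/4}\|w\|+\tau^{1/2}\|w\|_{H^1}+\tau^{3/2}\|w_t\|_{H^1}+\tau^{8/5}\|w_t\|\lesssim1 .
$$

*Proof.* For complex $\phi\in\mathbb V$ put $\mathsf m=\int\bar\rho|\phi|^2$, $\mathsf l=\ell(\phi,\bar\phi)$ and $\mathsf k=\kappa(\phi,\bar\phi)$. These are nonnegative, and $\mathsf m,\mathsf k\lesssim\mathsf l$.

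Let $\operatorname{Re}\nu\ge0$ and $\nu\neq0$. The real part of $\nu\mathsf m+\mathsf l+\mathsf k/\nu$ is at least $\mathsf l$. Moreover $\min(|\nu|\mathsf m,\mathsf k/|\nu|)\le\sqrt{\mathsf{mk}}\lesssim\mathsf l$. Hence

$$
|\nu|^2\mathsf m+|\nu|\mathsf l+\mathsf k\lesssim|\nu^2\mathsf m+\nu\mathsf l+\mathsf k| .
$$

This inequality survives a small rotation of $\nu$. It therefore holds in a sector $|\arg\nu|\le\vartheta_0$ with $\vartheta_0>\pi/2$.

By the Lax–Milgram lemma, $\mathcal R(\nu)=(\nu^2\bar\rho+\nu\mathcal L+\mathcal K)^{-1}:\mathbb V^*\to\mathbb V$ exists and is holomorphic in this sector. By (2.1), $\phi=\mathcal R(\nu)F$ satisfies $|\nu|\|\phi\|_{H^1}^2+\|G\phi\|^2\lesssim|\int F\cdot\bar\phi|$. With Lemma 5 we get

$$
|\nu|\|\phi\|_{H^1}\lesssim|F|_{-1},\qquad\|G\phi\|+|\nu|^{1/4}\|\phi\|+|\nu|^{1/2}\|\phi\|_{H^1}\lesssim|F|_* .
$$

Let $\mathcal S(t)=\frac1{2\pi i}\int e^{\nu t}\mathcal R(\nu)\,d\nu$. The contour consists of the rays $\arg\nu=\pm\vartheta_0$, $|\nu|\ge1/t$, joined by the arc $|\nu|=1/t$ inside the sector. Then

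$$
\begin{gathered}
\|\mathcal SF\|_{H^1}+t\|\mathcal S'F\|_{H^1}\lesssim|F|_{-1},\\
t\|G\mathcal SF\|+t^{1/2}\|\mathcal SF\|_{H^1}+t^{3/2}\|\mathcal S'F\|_{H^1}+t^{7/4}\|\mathcal S'F\|\lesssim|F|_* .
\end{gathered}
$$

The Laplace transform of $\mathcal S$ is $\mathcal R$. Extending $w$ smoothly with compact support in time and taking Laplace transforms gives $w=\mathcal S*F$. The bounds on $\|Gw\|$ and $\|w\|_{H^1}$ follow because $1.03>1$. Lemma 5 then bounds $\|w\|$.

For $t\le2$, use $w_t=\mathcal S*F_t$. For $t\ge2$, write

$$
w_t=\int_{t-1}^t\mathcal S(t-t')F_t(t')\,dt'+\mathcal S(1)F(t-1)+\int_0^{t-1}\mathcal S'(t-t')F(t')\,dt' .
$$

By the bound on $|F|_*$, the part $t'\le t/2$ is $O(t^{-3/2})$ in $H^1$ and $O(t^{-7/4})$ in $L^2$. By the bounds in $|\cdot|_{-1}$, the rest is $O(t^{-1.605}\log t)$ in $H^1$. ∎

## 4. Local solutions and flux coordinates

Fix

$$
N=3000,\qquad s=N/2+10,\qquad\sigma=1/100,\qquad k_0=2N+20 .
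$$

Let $\zeta$ solve $\zeta_t=v\circ\zeta$ with $\zeta(0)=\zeta_0$. The continuity and induction equations say that (1.3) holds at every time, with $\zeta$ in place of $\zeta_0$.

**Lemma 7.** Admissible data generate a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\nabla v$ is unbounded in $C^{1/2}(\bar\Omega\times[0,T^*))$. If $\delta$ is small, then $T^*>2$ and $\|\zeta-\mathrm{id}\|_{C^{N+5}(\bar\Omega\times[0,2])}\lesssim\delta$.

*Proof.* In the Lagrangian variable $Y$, the velocity $u=\zeta_t$ solves

$$
u_t-\mathsf A(Y_3,\nabla\zeta)\nabla^2u=\mathsf B(Y_3,\nabla\zeta,\nabla u)\nabla^2\zeta+\mathsf C(Y_3,\nabla\zeta),\qquad\zeta=\zeta_0+\int_0^tu,
$$

with $u|_{\partial\Omega}=0$. While $\det\nabla\zeta>0$, the coefficients are smooth and $\mathsf A$ is strongly elliptic.

Let $|\cdot|_{k;t}$ be the parabolic Hölder norm of order $k+\frac12$ on $\bar\Omega\times[0,t]$. We use Solonnikov's Schauder theorem [13, Ch. VII, §10]. It says that a compatible Dirichlet problem for a linear strongly parabolic system with right side $F$ is uniquely solvable, with

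$$
|u|_{k+2;t}\le C\big(|F|_{k;t}+\|u(0)\|_{C^{k+5/2}}\big).
$$

Here $C$ depends on the ellipticity constant, the $|\cdot|_{k;t}$ norms of the coefficients, and an upper bound for $t$.

Evaluate $\mathsf A$ and the right side at a given $u$ having the prescribed initial time derivatives, and solve the linear problem. The difference $\hat u$ of two such inputs has zero initial traces. So for $t\le1$,

$$
|\nabla\hat u|_{k;t}+\Big|\int_0^{\cdot}(\nabla\hat u,\nabla^2\hat u)\Big|_{k;t}\lesssim t^{1/2}|\hat u|_{k+2;t}.
$$

The solution map is thus a contraction for a time depending only on bounds for the data. The same estimates give Lipschitz dependence on the data. Comparing with the equilibrium on finitely many such time intervals gives the last claim.

Now suppose $\nabla v$ is bounded in $C^{1/2}$ up to a finite time. Since $\partial_t\nabla\zeta=(\nabla v\circ\zeta)\nabla\zeta$, the determinant $\det\nabla\zeta$ is bounded below and $|(\nabla\zeta,\nabla u)|_{0;t}$ is bounded.

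Assume inductively that $|(\nabla\zeta,\nabla u)|_{k;t}$ is bounded. For $t$ away from $0$, the Schauder estimate and interpolation give

$$
|u|_{k+2;t}\le C\big(1+|\nabla^2\zeta|_{k;t}\big)\le C'+C'\int_0^t|u|_{k+2;t'}\,dt'+\tfrac12|u|_{k+2;t}.
$$

Gronwall's lemma bounds $|u|_{k+2;t}$, and hence $|(\nabla\zeta,\nabla u)|_{k+1;t}$. This proves the continuation criterion. It also shows that $T^*$ does not depend on $k$, so the solution is smooth. ∎

### The change of variables

Let $Y(\cdot,t)=\zeta(\cdot,t)^{-1}$. Then

$$
\rho=\bar\rho(Y_3)\det\nabla_xY,\qquad M=m(Y_3)\nabla_xY_2\times\nabla_xY_3 .
$$

As long as $\partial_{x_3}Y_3>0$, we may use $y=(x_1,x_2,Y_3)$ as coordinates on $\bar\Omega$. From now on, **all functions and derivatives refer to $(y,t)$** unless marked by $x$. In particular, $\bar\rho,m,p,c$ are evaluated at $y_3$. The subscript $h$ denotes the two horizontal components.

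Let $\eta=x-Y$. It vanishes on $\partial\Omega$, and $x_3=y_3+\eta_3$. Put

$$
\begin{gathered}
J=1+\partial_3\eta_3,\qquad b=(1-\partial_2\eta_2,\ \partial_1\eta_2),\qquad\omega=b\cdot\nabla_h\eta_1,\qquad\theta=\theta(\eta),\\
d=\det(I-\nabla_h\eta_h)=J-\theta-\omega .
\end{gathered}
$$

Since $Y$ is transported by $v$, the material derivative is $D_t=\partial_t+v_h\cdot\nabla_h$. The chain rule gives

$$
D_t\eta=v,\qquad d_t+\operatorname{div}_h(dv_h)=0,\qquad\nabla_x=\nabla-J^{-1}\nabla\eta_3\,\partial_3, \tag{4.1}
$$

$$
\rho=\frac{\bar\rho d}J,\qquad M\cdot\nabla_x=\frac mJ\,b\cdot\nabla_h,\qquad M=m(e_1+\beta),\qquad\beta=\frac{(-\theta,\ b_2,\ b\cdot\nabla_h\eta_3)}J. \tag{4.2}
$$

Define

$$
q=P(\rho)+\tfrac\lambda2|M|^2-\bar q(y_3+\eta_3),\qquad\Gamma=gJ\big(\rho-\bar\rho(y_3+\eta_3)\big),
$$

and the null form

$$
\mathfrak n(f_1,f_2)=\partial_3f_1\nabla f_2-\nabla f_1\,\partial_3f_2=\nabla(f_2\partial_3f_1)-\partial_3(f_2\nabla f_1)=-\mathfrak n(f_2,f_1). \tag{4.3}
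$$

Multiply the momentum equation by $J$. Since $\operatorname{div}_hb=0$, we obtain

$$
\bar\rho dD_tv+J\mathcal L_xv+\nabla q+\mathfrak n(\eta_3,q)+\Gamma e_3=\lambda m^2\big(\partial_1(b_1\beta)+\partial_2(b_2\beta)\big). \tag{4.4}
$$

### Structure of the nonlinearity

The quantities that will decay are

$$
U=(\omega,G\eta),\qquad W=(\omega,\nabla_h\eta_1^\sharp,\nabla_h\eta_2,\nabla_h\eta_3,\eta_3),\qquad Z=(W,\partial_3\eta_3).
$$

Note that $U$ is a linear function of $Z$, and that $\partial_3\eta_h$ does not occur in $Z$. We use two conventions.

* $\tilde Z$ denotes any smooth tensor-valued function of $(y_3,Z)$, defined for small $Z$, that vanishes at $Z=0$.
* $\operatorname{Lin}(\cdot)$ denotes any linear expression with smooth coefficients depending only on $y_3$.

The quantity $a=\partial_2\langle\eta_1\rangle$ need not decay. We compensate for it with the unknown

$$
w=\Pi(\eta+a\eta_2e_1).
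$$

It satisfies $w_1=\eta_1^\sharp+a\eta_2^\sharp$, $\nabla_hw_2=\nabla_h\eta_2$ and $w_3=\eta_3$. Therefore

$$
Gw-G\eta=(a\,\partial_1\eta_2,0,0,0,0),\qquad\omega-\partial_1w_1=\partial_2\eta_1^\sharp\,\partial_1\eta_2-\partial_2\eta_2\,\partial_1\eta_1=\tilde ZU. \tag{4.5}
$$

By (4.2), $q$, $\beta$ and $\Gamma$ are smooth functions of $(y_3,Z)$ that vanish when $U=0$. Each is thus of the form $\operatorname{Lin}(U)+\tilde ZU$. Computing the linear parts and using (4.5), we find

$$
\begin{gathered}
q=q_0(w)+r\quad\text{with } r=\tilde ZU,\\
b_1\beta=\partial_1w-e_1\operatorname{div}w+\tilde ZU,\qquad\Gamma=-g\operatorname{div}(\bar\rho w)+\tilde ZU .
\end{gathered}
$$

In particular,

$$
c\,\partial_3\eta_3=-q+\operatorname{Lin}(W)+\tilde ZU. \tag{4.6}
$$

Since $J\partial_{x_i}f=\partial_i(Jf)-\partial_3(f\partial_i\eta_3)$, we also have $J\mathcal L_xv=\mathcal Lv+\operatorname{div}(\tilde Z\nabla v)$. So (4.4) becomes

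$$
\begin{aligned}
\bar\rho dD_tv+\mathcal Lv+\mathcal Kw={}&-\nabla r+\partial_1(\tilde ZU)+(\tilde ZU)e_3\\
&+\partial_2(\lambda m^2b_2\beta)-\mathfrak n(\eta_3,q)+\operatorname{div}(\tilde Z\nabla v).
\end{aligned}\tag{4.7}
$$

Finally, the continuity and induction equations give

$$
D_tq=-c\operatorname{div}v+\lambda m^2\partial_1v_1+g\bar\rho v_3+\tilde Z\nabla v+\tilde Zv. \tag{4.8}
$$

## 5. Norms and the bootstrap

We count time as a tangential variable, and write $\partial^\alpha=\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}$. At each time put

$$
\|f\|_{j,n}=\sum_{i\le j,\ i+|\alpha|\le n}\|\partial_3^i\partial^\alpha f\|,\qquad[f]_n=\|f\|_{0,n}^{1/2}\|f\|_{1,n}^{1/2}.
$$

**Lemma 8.** Let $n\ge12$ and $j\in\{0,1,2\}$.

(a) $\|\partial^\alpha f\|_{L^\infty}\lesssim[f]_n$ for $|\alpha|\le n-3$, and $\|f\varphi\|_{H^1}\lesssim\|f\|_{1,4}\|\varphi\|_{H^1}$.

(b) $\|f\varphi\|_{j,n}\lesssim[f]_n\|\varphi\|_{j,n}+\|f\|_{j,n}[\varphi]_n$, and $\|f\varphi\|_{0,n-1}\lesssim[f]_n\|\varphi\|_{0,n-1}$.

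(c) If $\Phi$ is smooth, $\Phi(y_3,0)=0$ and $\|f\|_{1,n}$ is small, then $\|\Phi(y_3,f)\|_{j,n}\lesssim\|f\|_{j,n}$.

(d) For $i\le j$ and $i+|\alpha|\le n$,

$$
\big\|[\partial_3^i\partial^\alpha,v_h\cdot\nabla_h]f\big\|\lesssim\|v\|_{j,n}[f]_n+\big([v]_n+[\nabla v]_n\big)\|f\|_{j,n}.
$$

*Proof.* We use $H^2(\mathcal T)\subset L^\infty$ horizontally. In $y_3$ we use $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$ and $\|f'\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|f\|_{H^2}$. Part (a) follows at once.

For the rest, expand by the Leibniz and chain rules. Horizontally, put a factor of highest order in $L^2$ and the others in $L^\infty$. Vertically there are three cases.

* If exactly one factor carries normal derivatives, put it in $L^2$.
* If two do, each carries one, and we put both in $L^4$.
* If none does, put the factor of highest order in $L^2$. For the second inequality of (b), put the $\varphi$ factor in $L^2$ instead.

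All remaining factors go in $L^\infty$ vertically. In (d), the terms with exactly one derivative on $v$ are estimated directly, with that factor in $L^\infty(\Omega)$. ∎

Define

$$
\mathcal E=\sum_{|\alpha|\le N}\big(\|\partial^\alpha\eta\|_{H^1}^2+\|\partial^\alpha v\|^2\big).
$$

We say that $\mathrm B(\epsilon)$ holds on $[0,T]$ if the coordinates $y$ are defined there, $\mathcal E\le\epsilon^2$, and

$$
\|X\|_{j,s}\le\epsilon\,\tau^{\sigma-e_j(X)}\qquad(j=0,1,2)
$$

for every $X$ in the following table.

| $X$ | $e_0$ | $e_1$ | $e_2$ | $(e_0+e_1)/2$ |
|---|---|---|---|---|
| $U$ | $1$ | $1/2$ | $0$ | $3/4$ |
| $Z$ | $3/4$ | $1/2$ | $0$ | $5/8$ |
| $q$ | $1$ | $1$ | $1/2$ | $1$ |
| $v$ | $8/5$ | $3/2$ | $1$ | $31/20$ |
| $\nabla v$ | $3/2$ | $1$ | $1/2$ | $5/4$ |
| $\nabla\eta$ | $0$ | $0$ | $-1/2$ | $0$ |

The last column is the resulting exponent for $[X]_s$.

**Proposition 9.** There are $\epsilon_0,C_*>0$, independent of $T\ge2$, with the following property. If $\delta\le\epsilon\le\epsilon_0$ and $\mathrm B(\epsilon)$ holds on $[0,T]$, then $\mathrm B(C_*\epsilon_1)$ holds there, where $\epsilon_1=\delta+\epsilon^2$.

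Sections 6–8 prove this proposition. We first record some consequences of $\mathrm B(\epsilon)$.

By Lemma 8(c), every $\tilde Z$ obeys the bounds of $Z$, up to a constant. At order $s-1$, $\nabla q$ obeys the bounds of $U$. Lemma 8(b) then gives

$$
\begin{aligned}
\|\tilde ZU\|_{0,s-1}+\|\tilde Z\nabla q\|_{0,s-1}+\|\tilde Z\nabla v\|_{1,s}&\lesssim\epsilon^2\tau^{2\sigma-13/8},\\
\|\tilde ZU\|_{1,s}+\|\tilde Z\nabla q\|_{1,s-1}+\|\tilde Z\nabla v\|_{2,s}&\lesssim\epsilon^2\tau^{2\sigma-9/8},\\
\|\tilde ZU\|_{2,s}&\lesssim\epsilon^2\tau^{2\sigma-5/8},\\
\tau^{1/2}\|\tilde Zv\|_{1,s}+\|\tilde Zv\|_{2,s}&\lesssim\epsilon^2\tau^{2\sigma-3/2}.
\end{aligned}\tag{5.1}
$$

The term $dD_tv-v_t=v_h\cdot\nabla_hv+\tilde ZD_tv$ is $O(\epsilon^2\tau^{2\sigma-2})$ in $\|\cdot\|_{1,s-1}$. Hence (4.7) can be written as

$$
\begin{gathered}
\bar\rho v_t+\mathcal Lv+\mathcal Kw+\nabla r=f,\\
\|f\|_{0,s-2}\lesssim\epsilon^2\tau^{2\sigma-13/8},\qquad\|f\|_{1,s-1}\lesssim\epsilon^2\tau^{2\sigma-9/8}.
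\end{gathered}\tag{5.2}
$$

Let $A$ be the $3\times3$ matrix with columns $\partial_1\eta,\partial_2\eta,0$, and let $K=(I-A)^{-1}$. The equation $D_t\eta=v$ reads $\eta_t=v-Av$, that is, $v=K\eta_t$. By Lemma 8,

$$
\begin{gathered}
\|(A,K-I)\|_{1,N}\lesssim\sqrt{\mathcal E}\le\epsilon,\qquad\|A\|_{2,s}\lesssim\|\nabla\eta\|_{1,s}\le\epsilon\tau^\sigma,\\
\tau^{1/2}\|\eta_t\|_{1,s}+\|\eta_t\|_{2,s}\lesssim\epsilon\tau^{\sigma-1}.
\end{gathered}\tag{5.3}
$$

## 6. The top-order energy

We prove that

$$
\mathcal E(t)\lesssim\delta^2. \tag{6.1}
$$

Put

$$
\mathcal D=\|G\eta\|_{0,N}^2+\|\nabla v\|_{0,N}^2,\qquad\mathcal B=\sqrt{\mathcal D}+\tau^{-3/5}\sqrt{\mathcal E}.
$$

For $|\gamma|\le N/2+2$, Lemma 8(a) gives the pointwise bounds

$$
|\partial^\gamma(Z,\nabla q)|\lesssim\epsilon\tau^{-3/5},\qquad|\partial^\gamma(v,\nabla v)|\lesssim\epsilon\tau^{-6/5},\qquad|\partial^\gamma A|\lesssim\epsilon. \tag{6.2}
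$$

To estimate a product in $\|\cdot\|_{0,N}$, we put the factor with the most derivatives in $L^2$ and apply (6.2) to the others. Both $\omega-\partial_1\eta_1$ and $a\,\partial_1\eta_2$ are sums of products of an entry of $A$ or $\langle A\rangle$ with an entry of $\partial_1\eta$. We obtain, in turn,

$$
\begin{gathered}
\|\tilde Z\|_{0,N}\lesssim\sqrt{\mathcal E},\qquad\|Gw-G\eta\|_{0,N}+\|\tilde ZU\|_{0,N}\lesssim\epsilon\mathcal B,\qquad\|(U,q,\beta)\|_{0,N}\lesssim\mathcal B,\\
\|b_2\beta\|_{0,N}+\|\tilde Z\nabla v\|_{0,N}\lesssim\epsilon\tau^{-3/5}\mathcal B .
\end{gathered}\tag{6.3}
$$

### The good unknown

For $|\alpha|\le N$ set $V=\partial^\alpha v$ and

$$
\Psi=\sum_{\gamma\le\alpha,\ |\gamma|\le N/2}\binom\alpha\gamma\,\partial^\gamma K\,\partial^{\alpha-\gamma}\eta,\qquad R=D_t\Psi-V .
$$

Both $V$ and $\Psi$ vanish on $\partial\Omega$. We claim that

$$
\|\Psi-\partial^\alpha\eta\|_{H^1}\lesssim\epsilon\sqrt{\mathcal E},\qquad\|G(\Psi-\partial^\alpha\eta)\|\lesssim\epsilon\mathcal B,\qquad\|R\|_{H^1}\lesssim\epsilon\tau^{-6/5}\sqrt{\mathcal E}. \tag{6.4}
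$$

Since $K-I=AK$, the difference $\Psi-\partial^\alpha\eta$ is a sum of terms $\partial^\gamma(AK)\,\partial^{\alpha-\gamma}\eta$ with $|\gamma|\le N/2$. The first bound follows from Lemma 8(a) and (5.3).

For the second bound, take the three components of these terms in turn.

* On the first component, $G$ acts only by $\partial_1$. We have $|\partial^\gamma\partial_1(AK)|\lesssim\epsilon\tau^{-3/5}$, because $\partial_1A$ consists of horizontal derivatives of $\partial_1\eta$. Also $\|\partial_1\partial^{\alpha-\gamma}\eta\|\le\sqrt{\mathcal D}$.
* On the second component, $G$ acts only by $\nabla_h$. The second row of $AK$ contains the factor $\nabla_h\eta_2$, so its tangential derivatives of order at most $N/2+1$ are $O(\epsilon\tau^{-3/5})$.
* The third row of $AK$ has $\|\cdot\|_{1,s}$ norm $\lesssim\|\nabla_h\eta_3\|_{1,s}\lesssim\|Z\|_{0,s}\le\epsilon\tau^{-3/5}$. So the third component is $O(\epsilon\tau^{-3/5}\sqrt{\mathcal E})$ in $H^1$.

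For the third bound, expand $V=\partial^\alpha(K\eta_t)$ to get

$$
R=\sum_{|\gamma|\le N/2}\binom\alpha\gamma\Big[(D_t\partial^\gamma K)\,\partial^{\alpha-\gamma}\eta+\partial^\gamma K\,(\partial^{\alpha-\gamma}A)v\Big]-\sum_{|\gamma|>N/2}\binom\alpha\gamma\partial^\gamma K\,\partial^{\alpha-\gamma}\eta_t .
$$

Use $K_t=KA_tK$, Lemma 8(a) and (5.3). Every term with at most $N-1$ derivatives on $A$ or $K$ has $H^1$ norm $\lesssim\|(v,\eta_t)\|_{1,s}\sqrt{\mathcal E}$, which is sufficient. Two other terms occur when $|\alpha|=N$. Differentiating $(I-A)K=I$ shows that their sum is

$$
K(\partial^\alpha A)v-(\partial^\alpha K)\eta_t=-K\sum_{0\ne\gamma\le\alpha,\ \gamma\neq\alpha}\binom\alpha\gamma\partial^\gamma A\,\partial^{\alpha-\gamma}K\,\eta_t .
$$

This is again of the previous kind, and (6.4) is proved.

### The energy inequality

Apply $\partial^\alpha$ to (4.7) and write the result as $\bar\rho dD_tV+\mathcal LV+\mathcal K\Psi=F^\alpha$. We claim that for $\phi\in H_0^1$,

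$$
\Big|\int F^\alpha\cdot\phi\Big|\lesssim\epsilon\mathcal B\,\big(\|G\phi\|+\tau^{-3/5}\|\phi\|_{H^1}\big). \tag{6.5}
$$

There are four kinds of terms.

* The term $\mathcal K(\Psi-\partial^\alpha w)$ and the first line on the right of (4.7) pair only with $G\phi$. They are bounded by (6.3) and (6.4).
* The terms with $b_2\beta$ and $\tilde Z\nabla v$ are bounded by the last estimate of (6.3).
* By (4.3), $|\int\mathfrak n(f_1,f_2)\cdot\phi|\lesssim\|\nabla f_1\|_{L^\infty}\|f_2\|\|\phi\|_{H^1}$, and the same holds with $f_1,f_2$ exchanged. In each term $\mathfrak n(\partial^\gamma\eta_3,\partial^{\alpha-\gamma}q)$, put the gradient on the factor of lower order. This gives the bound $\epsilon\tau^{-3/5}\|(\eta_3,q)\|_{0,N}\|\phi\|_{H^1}$.
* The commutator $[\partial^\alpha,dD_t]v$ has at most $N$ tangential derivatives on each factor. By (6.2) and Poincaré's inequality, its $L^2$ norm is $\lesssim\epsilon\tau^{-3/5}\|v\|_{0,N}+\epsilon\tau^{-6/5}\sqrt{\mathcal E}\lesssim\epsilon\tau^{-3/5}\mathcal B$.

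Now take $\phi=\Psi+C_0V$ with a large constant $C_0$, and put

$$
\mathcal E_\alpha=\frac{C_0}2\Big(\int\bar\rho d|V|^2+\kappa(\Psi,\Psi)\Big)+\int\bar\rho d\,V\cdot\Psi+\frac12\ell(\Psi,\Psi).
$$

Using (4.1) and $V=D_t\Psi-R$, we find

$$
\begin{aligned}
&\mathcal E_\alpha'+C_0\ell(V,V)+\kappa(\Psi,\Psi)-\int\bar\rho d|V|^2\\
&\qquad=\int F^\alpha\cdot\phi+\int\bar\rho d\,V\cdot R+(\ell+C_0\kappa)(\Psi,\ R-v_h\cdot\nabla_h\Psi).
\end{aligned}
$$

The coefficients of $\ell$ and $\kappa$ depend only on $y_3$. So a horizontal integration by parts bounds the transport term by $C\|\nabla v\|_{L^\infty}\|\Psi\|_{H^1}^2$. By (6.2), (6.4) and (6.5), the whole right side is $\lesssim\epsilon\mathcal B^2$.

Fix $C_0$ large and then take $\epsilon_0$ small. By (2.1) and (6.4), $\tilde{\mathcal E}=\sum_\alpha\mathcal E_\alpha$ is comparable to $\mathcal E$, and for some $c_0>0$,

$$
\tilde{\mathcal E}'+c_0\mathcal D\le C\epsilon\,(\mathcal D+\tau^{-6/5}\mathcal E).
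$$

Absorb the term $C\epsilon\mathcal D$. Lemma 7 gives $\mathcal E(0)\lesssim\delta^2$, so Gronwall's lemma proves (6.1).

## 7. Decay of tangential derivatives

Let $z=w_t-\Pi v$. Since $v_h\cdot\nabla_h\eta_1=v_h\cdot\nabla_h\eta_1^\sharp+av_2$, the slowly decaying term $av_2$ cancels, and

$$
z=\Pi\Big[-v_h\cdot\nabla_h(\eta_1^\sharp,\eta_2,\eta_3)+\big(a_t\eta_2^\sharp-a\,v_h\cdot\nabla_h\eta_2\big)e_1\Big].
$$

The terms here have the forms $\tilde Zv$, $a\tilde Zv$ and $a_t\eta_2^\sharp$. The function $\eta_2^\sharp$ obeys the bounds of $U$, and $a$ and $a_t$ are controlled by (5.3). Hence (5.1) and Lemma 8(b) give

$$
\|z\|_{1,s-1}\lesssim\epsilon^2\tau^{2\sigma-2},\qquad\|z\|_{2,s-1}\lesssim\epsilon^2\tau^{2\sigma-3/2}. \tag{7.1}
$$

We also need three normal derivatives of $z_2$. Write

$$
\partial_3(v_h\cdot\nabla_h\eta_2)=\tilde Z\nabla v+v_h\cdot\partial_3\nabla_h\eta_2 .
$$

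At order $s-1$, the factor $\partial_3\nabla_h\eta_2$ has exponents $(e_0,e_1,e_2)=(\frac12,0,-\frac12)$. By Lemma 8(b), the last product therefore has $e_2=\min(\frac{31}{20}-\frac12,\ 1+\frac14)=\frac{21}{20}$. Thus

$$
\|\partial_3z_2\|_{2,s-1}\lesssim\epsilon^2\tau^{2\sigma-21/20}=\epsilon^2\tau^{-1.03}. \tag{7.2}
$$

Applying $\Pi$ to (5.2) gives

$$
\bar\rho w_{tt}+\mathcal Lw_t+\mathcal Kw=F,\qquad F=\Pi f-\nabla r+\bar\rho z_t+\mathcal Lz .
$$

In $\partial_3(\mathcal Lz)_2$, only $z_2$ carries three normal derivatives. Also $|\mathcal Lz|_{-1}\lesssim\|z\|_{H^1}$. So Lemma 5, (5.1), (5.2), (7.1) and (7.2) give, for $|\alpha|\le s-4$,

$$
|\partial^\alpha F|_*\lesssim\epsilon^2\tau^{-1.03},\qquad|\partial^\alpha F|_{-1}\lesssim\epsilon^2\tau^{2\sigma-13/8}=\epsilon^2\tau^{-1.605}.
$$

Let $\chi(t)$ be smooth, zero near $t=0$, and equal to $1$ for $t\ge1$. Apply Lemma 6 to $\chi\,\partial^\alpha w$ for $|\alpha|\le s-5$. The terms containing derivatives of $\chi$ are supported in $[0,1]$, and are $O(\delta)$ in $H^1$ by Lemma 7. Hence $\partial^\alpha w$ satisfies the conclusion of Lemma 6 with right side $C\epsilon_1$.

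The neutral part of the velocity solves

$$
(\bar\rho\,\partial_t-\mu_1\Delta)\Pi_0v=\Pi_0f,\qquad\Pi_0v|_{\partial\Omega}=0 .
$$

The energy estimate and Poincaré's inequality give $\|\Pi_0v\|_{0,s-2}\lesssim\epsilon_1\tau^{-8/5}$. Moving the time derivative to the right side gives the same bound for $\|\nabla\Pi_0v\|_{0,s-3}$.

Now use $v=\Pi_0v+w_t-z$, the identity $\eta_1^\sharp=w_1-aw_2^\sharp$, (4.5), and $\partial_3\eta_3=\theta(w)-\partial_2w_2$. With

$$
\mathcal W_n=\tau\|U\|_{0,n}+\tau^{3/4}\|Z\|_{0,n}+\tau^{1/2}\|\partial_3W\|_{0,n}+\tau^{3/2}\|\nabla v\|_{0,n}+\tau^{8/5}\|v\|_{0,n},
$$

we obtain

$$
\mathcal W_{s-7}\lesssim\epsilon_1. \tag{7.3}
$$

We recover the seven lost derivatives by interpolation. Let $X$ be any of the five quantities in $\mathcal W_n$. By (6.1), (5.3) and $v=K\eta_t$, we have $\|X\|_{0,N-2}\lesssim\delta$.

Take a unit interval $I\subset[0,T]$ containing $t$, and regard $X$ as a function on $I\times\mathcal T$ with values in $L^2(-l,l)$. The trace inequality and Sobolev interpolation give

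$$
\|X(t)\|_{0,s}\lesssim\|X\|_{H^{s+1}(I\times\mathcal T;L^2)}\lesssim\sup_I\|X\|_{0,s-7}^{1-\vartheta}\ \sup_I\|X\|_{0,N-2}^\vartheta,\qquad\vartheta=\frac8{N-s+5}.
$$

Since $\frac85\vartheta<\sigma$, it follows that

$$
\mathcal W_s\lesssim\epsilon_1\tau^\sigma. \tag{7.4}
$$

Together with (6.1) and $q=\operatorname{Lin}(U)+\tilde ZU$, this improves the column $e_0$ of the table.

## 8. Normal derivatives

Put $\Lambda_j=\epsilon_1\tau^{\sigma-3/2+j/2}$ for $j=1,2$. We first prove the implication

$$
\|(\nabla v,q,U)\|_{j-1,s}\lesssim\Lambda_j\quad\Longrightarrow\quad\|(\nabla v,q)\|_{j,s}\lesssim\Lambda_j\ \text{ and }\ \|\nabla\eta\|_{j,s}\lesssim\tau\Lambda_j. \tag{8.1}
$$

Let $\mu=\mu_1+\mu_2$. Equation (5.2) can be rewritten as

$$
\operatorname{diag}(\mu_1,\mu_1,\mu)\,\partial_3^2v-e_3\partial_3q=\operatorname{Lin}(v_t,\nabla_h\nabla v,\nabla_hq,\nabla_hU,U)+\tilde ZU-f. \tag{8.2}
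$$

By the hypothesis of (8.1), together with (5.1) and (5.2), the right side is $O(\Lambda_j)$ in $\|\cdot\|_{j-1,s-1}$.

Apply $\partial_3^j\partial^\alpha$ to (4.8), with $j+|\alpha|\le s$, and eliminate $\partial_3^{j+1}\partial^\alpha v_3$ using (8.2). The remaining terms are bounded as follows.

* The other linear terms are $\lesssim\|\nabla v\|_{j-1,s}$, by Poincaré's inequality.
* The products $\tilde Z\nabla v$ and $\tilde Zv$ are $O(\epsilon^2\tau^{2\sigma-9/8})$, by (5.1).
* The commutator with $D_t$ is $O(\epsilon^2\tau^{2\sigma-7/4})$, by Lemma 8(d).

So $X=\partial_3^j\partial^\alpha q$ satisfies

$$
\Big\|D_tX+\frac c\mu X\Big\|\lesssim\Lambda_j .
$$

Since $\min c>0$ and $\operatorname{div}_hv_h$ is small, the $L^2$ energy estimate gives $\|X\|\lesssim\Lambda_j$. This bounds $\|q\|_{j,s}$. Equation (8.2) then bounds $\|\nabla v\|_{j,s}$.

Next, differentiating $D_t\eta=v$ gives $D_t\nabla\eta=\nabla v-A\nabla v$. By (5.3) and Lemma 8(b), the right side is $O(\Lambda_j)$ in $\|\cdot\|_{j,s}$. By Lemma 8(d), the commutators of $D_t$ with the derivatives in this norm are

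$$
\lesssim\epsilon^2\big(\tau^{2\sigma-2+j/2}+\tau^{2\sigma-7/4+j/2}\big)\lesssim\Lambda_j .
$$

Since $\|\nabla v\|_{L^\infty}$ is integrable in time, integration yields $\|\nabla\eta\|_{j,s}\lesssim\tau\Lambda_j$. This proves (8.1).

**The case $j=1$.** The hypothesis of (8.1) holds by Section 7. Moreover, (4.6), (7.4) and (5.1) give

$$
\|(U,Z)\|_{1,s}\lesssim\|q\|_{1,s}+\|W\|_{1,s}+\|\tilde ZU\|_{1,s}\lesssim\epsilon_1\tau^{\sigma-1/2}=\Lambda_2. \tag{8.3}
$$

**The case $j=2$.** The hypothesis of (8.1) now holds by the case $j=1$ and (8.3). The definition of $W$ and (5.3) give $\|W\|_{2,s}\lesssim\|\nabla\eta\|_{1,s}\lesssim\epsilon_1\tau^\sigma$. Then (4.6) and (5.1) give $\|(U,Z)\|_{2,s}\lesssim\epsilon_1\tau^\sigma$.

Finally, $\|v\|_{j,s}\lesssim\|\nabla v\|_{j-1,s}$ for $j=1,2$. Every entry of the table now holds with $C\epsilon_1$ in place of $\epsilon$. With (6.1), this proves Proposition 9. ∎

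## 9. Proof of Theorems 1 and 3

Take $\epsilon=C_1\delta$ with $C_1\ge4C_*$ large, and then take $\delta$ small. By Lemma 7, $\mathrm B(\epsilon/2)$ holds on $[0,2]$. By Proposition 9, $\mathrm B(\epsilon)$ implies $\mathrm B(\epsilon/2)$ on every $[0,T]$ with $2\le T<T^*$. The coordinates do not degenerate, because $\partial_{x_3}Y_3=1/J$ stays close to $1$. By continuity, $\mathrm B(\epsilon)$ holds on $[0,T^*)$.

The function $\nabla_xv=\nabla v+\tilde Z\nabla v$ is bounded in $\|\cdot\|_{1,s}$. It is therefore uniformly Lipschitz in $(t,y_h)$ and uniformly $\frac12$-Hölder in $y_3$. The map $(y,t)\mapsto(x,t)$ is uniformly bi-Lipschitz. Lemma 7 now gives $T^*=\infty$.

To remove the loss $\tau^\sigma$, repeat the case $j=1$ of Section 8 for $q$, $\nabla v$ and $Z$ at order $s-7$, using (7.3) instead of (7.4). All nonlinear terms there are $O(\epsilon^2\tau^{2\sigma-9/8})$, hence $O(\delta\tau^{-1})$. We obtain

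$$
\|(q,\nabla v)\|_{1,s-7}\lesssim\delta\tau^{-1},\qquad\|U\|_{1,s-7}\lesssim\delta\tau^{-1/2}.
$$

By (4.2), the differences $\rho-\bar\rho(x_3)$ and $M-\bar M(x_3)$ have the form $\operatorname{Lin}(U)+\tilde ZU$. The estimates of Theorem 1 follow from the last display, (7.3), (5.1) and Lemma 8(a).

For Theorem 3, uniqueness shows that the solution stays independent of $x_2$. Restrict $H_0^1$ and $\mathbb V$ to such functions throughout. The stability hypothesis entered only through (2.1), which holds in this class by Lemma 4. ∎

## References

1. F. Jiang, S. Jiang, *On the dynamical stability and instability of Parker problem*, Physica D 391 (2019); arXiv:1702.07515.
2. Z. Tan, Y. Wang, *Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems*, SIAM J. Math. Anal. 50 (2018).
3. Y. Wang, *Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D*, Arch. Ration. Mech. Anal. 231 (2019).
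4. X. Ren, Z. Xiang, Z. Zhang, *Global well-posedness for the 2D MHD equations without magnetic diffusion in a strip domain*, Nonlinearity 29 (2016).
5. F. Jiang, S. Jiang, Y. Zhao, *On inhibition of Rayleigh–Taylor instability by a horizontal magnetic field in non-resistive MHD fluids: the viscous case*, arXiv:2202.13731.
6. J. Wu, X. Zhai, *Global small solutions to the 3D compressible viscous non-resistive MHD system*, Math. Models Methods Appl. Sci. 33 (2023).
7. L.-A. Li, Q. Li, J. Wu, X. Xu, *Global stability of 3D compressible non-resistive MHD: hidden damping and rational background fields*, arXiv:2609.14244.
8. A.-L. Dalibard, J. Guillod, A. Leblond, *Long-time behavior of the Stokes-transport system in a channel*, arXiv:2306.00780.
9. Y. Guo, I. Tice, *Almost exponential decay of periodic viscous surface waves without surface tension*, Arch. Ration. Mech. Anal. 207 (2013).
10. S. Alinhac, *Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels*, Comm. Partial Differential Equations 14 (1989).
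11. A. Matsumura, T. Nishida, *Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids*, Comm. Math. Phys. 89 (1983).
12. W. A. Newcomb, *Convective instability induced by gravity in a plasma with a frozen-in magnetic field*, Phys. Fluids 4 (1961).
13. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
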